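\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\D}{{\mathfrak d}}
\newcommand{\GL}{{\mathfrak{gl}}}
\newcommand{\pa}{\partial}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Universal invariants of Lie bialgebras]
{Universal invariants of Lie bialgebras and horizontal chord diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U_n$ be the algebra of universal operations on a tensor product of $n$
Drinfeld--Yetter modules over a Lie bialgebra. We prove the first fundamental
theorem of invariant theory for $U_n$: an operation commutes with the diagonal
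action if and only if it is a noncommutative polynomial in the Casimir tensors
$t^{ij}$. The algebra of invariants is therefore the Drinfeld--Kohno algebra
of horizontal chord diagrams, and every universal braided deformation of the
category of Drinfeld--Yetter modules comes from a horizontal associator.
The proof has three steps. 1) Normal ordering turns invariance into a linear
system indexed by families of words. 2) A filtration reduces this system to
the case where all the actions take place on one module. 3) We show that a
solution of the reduced system is determined by its symmetrization.
\end{abstract}

\maketitle

\subsection*{Introduction}

Let $\A$ be a Lie bialgebra over a field $\KK$ of characteristic zero.
A Drinfeld--Yetter module over $\A$ is a vector space with an action and a
coaction of $\A$, subject to a compatibility condition. If $\A$ is
finite-dimensional, this is a module over the double $\D=\A\oplus\A^*$.
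A tensor product $V_1\otimes\cdots\otimes V_n$ of such modules carries
operators $t^{ij}=r^{ij}+r^{ji}$, where $r$ is the canonical element of
$\A\otimes\A^*$. These operators commute with the diagonal action and
coaction. Substituting them in an associator (\cite{Dr}), one obtains the
braided category on which the Etingof--Kazhdan quantization is based
(\cite{EK}).

An operation on $V_1\otimes\cdots\otimes V_n$ is called {\it universal} if it
is built from the bracket, the cobracket, the actions and the coactions by
means of compositions, tensor products, permutations and linear combinations.
Traces are excluded, so that $\A$ may be infinite-dimensional. The algebras
$U_n$ of universal operations were introduced by B.~Enriquez
(\cite{E1,E2,E3}). They were interpreted in terms of props by A.~Appel and
V.~Toledano Laredo (\cite{ATL}), and A.~Rivezzi computed the structure
constants of $U_1$ (\cite{Ri}).

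Let $T_n$ be the algebra of horizontal chord diagrams. It has generators
$t_{ij}=t_{ji}$, where $1\leq i\neq j\leq n$, and relations
$$
[t_{ij},t_{kl}]=0,\qquad [t_{ij},t_{ik}+t_{jk}]=0
$$
for distinct indices. In \cite{E3}, Enriquez embeds $T_n$ in $U_n$ by the
morphism $\mu_n:t_{ij}\mapsto t^{ij}$. Its image consists of invariant
operations, and the question arises whether there are others. In categorical
terms, one asks whether Drinfeld--Yetter modules have any universal morphisms
between their tensor products besides those coming from the infinitesimal
braiding. To our knowledge this had not been decided. We prove

\begin{thm}\label{thm:main}
Let $n\geq1$ and $x\in U_n$. The following conditions are equivalent.

{\em i)} $x$ commutes with the diagonal action and the diagonal coaction.

{\em ii)} $x$ commutes with the diagonal action.

{\em iii)} $[x\otimes1,\ r^{1,n+1}+\cdots+r^{n,n+1}]=0$ in $U_{n+1}$.

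{\em iv)} $x$ belongs to $\mu_n(T_n)$.

\noindent
The map $\mu_n$ is an isomorphism from $T_n$ to the algebra of these elements,
whose Hilbert series is $\prod_{j=1}^{n-1}(1-jz)^{-1}$.
\end{thm}

The corresponding statement is false in three neighbouring situations. If
traces are allowed, then the Casimir element of $\D$ is an invariant for
$n=1$, and more generally every Jacobi diagram on $n$ strands gives an
invariant. If the cobracket is set to zero, then every operation satisfies ii).
Finally, if operations are replaced by their symbols, which are polynomial
functions on $\D^n$, then every special derivation of a free Lie algebra
gives an invariant without traces (\cite{Dr,AT}). The Drinfeld--Kohno Lie
algebra is a proper subalgebra of the Lie algebra of special derivations; the
two are related by a spectral sequence of graph complexes (\cite{SW}).

Let us mention the closest earlier results. The injectivity of $\mu_n$ is not
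new: see \cite{E3}, and \cite{BN} for the corresponding statement on
$\GL_s$ weight systems. What we add is the surjectivity onto the invariants.
The universal derivations of Lie bialgebras were determined in \cite{E2}.
Two other theorems relate the absence of oriented cycles to planar
configuration spaces and braids. They are T.~Willwacher's computation of the
cohomology of the oriented graph complexes (\cite{Wi}), and the identification
of classical ``over then under'' tangles with braids by D.~Bar-Natan,
Z.~Dancso and R.~van der Veen (\cite{BDV}). We use neither of them.

Our tool is the basis of normally ordered monomials of $U_n$. The method of
normally ordering a commutator with $r$, and of examining selected components
of the result, is taken from \cite{E1}, where it is used to compute universal
cohomology groups.

In Section \ref{sect:univ}, we recall this basis and give a lower bound for
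the size of $\mu_n(T_n)$. In Section \ref{sect:eq}, we write condition iii) as
an explicit linear system (Proposition \ref{prop:system}). In Section
\ref{sect:red}, we filter $U_n$ by the number $k$ of actions on $V_n$. We show
that the leading term of an invariant lies in the tensor product of the
invariants of $U_{n-1}$ with an auxiliary space $J_k$ (Proposition
\ref{prop:red}). The main point is the inequality $\dim J_k\leq(n-1)^k$,
proved in Section \ref{sect:J}. In Section \ref{sect:end}, we deduce Theorem
\ref{thm:main}, its integral form, and the statement on braided deformations.

\section{The universal algebras}\label{sect:univ}

\subsection{Definition of $U_n$}

Consider the $\KK$-linear coloured prop generated by a Lie bialgebra $\A$ and
by $n$ Drinfeld--Yetter modules $V_1,\ldots,V_n$ over it. Following
\cite[Section 5]{ATL}, we define $U_n$ as the algebra of endomorphisms of
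$V_1\otimes\cdots\otimes V_n$ in this prop. We set $U_0=\KK$, and we call the
tensor factors {\it strands}.

We write $r=a_p\otimes b_p$, with summation over the label $p$ understood.
Thus $b_p$ stands for a coaction, and $a_p$ for the action of the element of
$\A$ produced by this coaction. On each strand, the rightmost factor is
applied first. The element $r^{ij}$ has $a_p$ on strand $i$ and $b_p$ on
strand $j$. If $\A$ is a finite-dimensional Lie bialgebra, we may take dual
bases of $\A$ and $\A^*$ for $(a_p)$ and $(b_p)$. This gives an algebra
morphism $U_n\to U(\D)^{\otimes n}$.

The compatibility between action and coaction may be written as the classical
Yang--Baxter equation
\begin{equation}\label{rule}
a_p\otimes b_pa_q\otimes b_q
= a_p\otimes a_qb_p\otimes b_q
+ a_p\otimes a_q\otimes[b_q,b_p]
+ [a_q,a_p]\otimes b_p\otimes b_q .
\end{equation}
This rule applies to any pair of adjacent factors $b_pa_q$ in a universal
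operation, wherever their partners $a_p$ and $b_q$ are located. In the three
terms of the right side, we will say that $a_q$ {\it passes} $b_p$,
{\it absorbs} $b_p$, and {\it stops at} $b_p$, respectively.

\subsection{Normally ordered monomials}

An {\it $n$-arrangement} of a finite set $P$ is an $n$-tuple of words, possibly
empty, in which each element of $P$ occurs exactly once altogether. If
$w=p_1\ldots p_l$ is a word, we set $a_w=a_{p_1}\cdots a_{p_l}$ and
$b_w=b_{p_1}\cdots b_{p_l}$. Two $n$-arrangements $A$ and $B$ of the same set
$P$ define the {\it monomial}
$$
\langle A|B\rangle=a_{A_1}b_{B_1}\otimes\cdots\otimes a_{A_n}b_{B_n}\in U_n ,
$$
whose degree is $|P|$. It does not change when the letters are renamed.
We will use the following result.

\begin{prop}[\cite{E2,E3}, {\cite[Section 5]{ATL}}]\label{prop:basis}
The monomials $\langle A|B\rangle$, taken up to renaming of the letters, form a
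basis of $U_n$. The degree defines an algebra grading, and a product of
monomials is expanded in this basis by repeated application of (\ref{rule}).
\end{prop}

We denote by $x(A|B)$ the coefficient of $\langle A|B\rangle$ in an element
$x$ of $U_n$. No closed formula for the product will be needed (on such
formulas, see \cite{Ri}).

\subsection{Combed words}

A {\it combed word} is an expression $w_2w_3\cdots w_n$, where $w_j$ is a word
in $t_{1j},\ldots,t_{j-1,j}$. The relations
$[t_{in},t_{jk}]=0$ and $[t_{in},t_{ij}]=[t_{jn},t_{in}]$, for distinct
$i,j,k<n$, allow one to move the letters $t_{in}$ to the right. So the combed
words span $T_n$. Their number $d_n(N)$ in degree $N$ satisfies
\begin{equation}\label{rec}
d_0(N)=\delta_{N,0},\qquad d_n(N)=\sum_{k=0}^N(n-1)^k\,d_{n-1}(N-k),
\end{equation}
with the convention $0^0=1$.

Equip $\GL_s$ with the zero cobracket. Its double is
$\D_s=\GL_s\ltimes\GL_s^*$, where $\GL_s^*$ is an abelian ideal.

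\begin{prop}\label{prop:indep}
Over any field, a nontrivial linear combination of combed words has a nonzero
image in $U(\D_s)^{\otimes n}$ for all large enough $s$.
\end{prop}

{\em Proof.} We argue by induction on $n$, the case $n=1$ being trivial. Write
the combination as $\sum_w y_w\,w$, where $w$ runs over the words of length
$\leq N$ in $t_{1n},\ldots,t_{n-1,n}$, and the $y_w$ are combinations of
combed words on $n-1$ strands. Let $y_w'$ be the image of $y_w$ in
$U(\D_s)^{\otimes(n-1)}$.

Apply the morphism $U(\D_s)\to U(\GL_s)\to\operatorname{Mat}_s$ to the last
factor. The elements $t^{in}$ become independent generic matrices $X_i$, with
entries in the polynomial ring $O=S(\GL_s^*)^{\otimes(n-1)}$. Our combination
becomes $\sum_w y'_w\,w(X)$.

When $s$ is large, the matrices $w(X)$ are linearly independent over $O$.
Indeed, they are linearly independent at one point: specialize the $X_i$ to the
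left multiplications by the generators in the free algebra truncated above
degree $N$, completed by zero blocks. Moreover, $U(\D_s)^{\otimes(n-1)}$ is a
free right $O$-module, by the Poincar\'e--Birkhoff--Witt theorem. Hence
$\sum_w y'_w\,w(X)$ vanishes only if all the $y'_w$ vanish. For large $s$, the
induction hypothesis excludes this.
\hfill\qed\medskip

In particular, $\mu_n$ is injective, and its image has dimension $d_n(N)$ in
degree $N$.

\section{The invariance equations}\label{sect:eq}

Let us set $R=\sum_{i=1}^n r^{i,n+1}$ and
$$
\pa:U_n\to U_{n+1},\qquad \pa x=[x\otimes1,R],\qquad
I_n=\operatorname{Ker}\pa .
$$
The space $I_n$ is graded, and $I_0=\KK$.

\subsection{Normal ordering of $\pa x$}

If $o$ is a letter and $u=u_1\ldots u_l$ is a word in other, distinct letters,
we set
$$
[o;u]=[\ldots[[b_o,b_{u_1}],b_{u_2}],\ldots,b_{u_l}] .
$$
The only word of $[o;u]$ beginning with $b_o$ is $b_ob_u$. Therefore,
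{\it for fixed $o$, the elements $[o;u]$ are linearly independent} in the free
algebra on the $b_p$.

By a subword we mean a subsequence, not necessarily made of consecutive
letters.

\begin{lemma}\label{lemma:d}
Let $o$ be a new letter. Then $\pa\langle A|B\rangle$ is the sum of the
following terms. In each of them, $u$ is deleted from $B$, and $[o;u]$ is
placed on strand $n+1$.

1) For each $i$ and each nonempty subword $u$ of $B_i$, a term where $o$ is
added at the right end of $A_i$.

2) For each letter $p$, written in $B$ as $B_i=vpv'$, and each nonempty
subword $u$ of $v'$, a term where $o$ is inserted in $A$ just before $p$, minus
a term where $o$ is inserted in $A$ just after $p$.
\end{lemma}

{\em Proof.} In $(\langle A|B\rangle\otimes1)r^{i,n+1}$, strand $i$ carries
$a_{A_i}b_{B_i}a_o$ and strand $n+1$ carries $b_o$. Move $a_o$ to the left,
using (\ref{rule}). It passes or absorbs each letter that it meets, until it
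either stops at some $b_p$ or reaches $a_{A_i}$. The absorbed letters form a
subword $u$. They are absorbed from right to left, and the absorption of $b_q$
replaces $b_o$ by $[b_o,b_q]$. So strand $n+1$ finally carries $[o;u]$.

It follows that $(\langle A|B\rangle\otimes1)R$ is the sum of the terms 1) and
2), with the empty word $u$ allowed. When $u$ is empty, the terms 2) for the
letters $p$ of a given word $A_j$ form a telescopic sum, in which $A_j$ is
replaced by $oA_j-A_jo$. The term 1) with $i=j$ replaces $A_j$ by $A_jo$. So
the terms with empty $u$ add up to $R(\langle A|B\rangle\otimes1)$.
\hfill\qed\medskip

\subsection{Tests}

A {\it test} is a triple $(A',B',C)$, where $A'$ is an $n$-arrangement of a
finite set $Q$, $C$ is a subset of $Q$ with at least two elements, and $B'$ is
an $n$-arrangement of $Q\setminus C$. For each $j$, we place a marker $*_j$ at
the right end of $A'_j$ and at the left end of $B'_j$. Markers are not counted
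as letters.

Fix a test and $x\in U_n$. Let $o$ belong to $C$, let $u$ be an ordering of
$C\setminus\{o\}$, and let $A'-o$ be the result of deleting $o$ from $A'$. If
$p$ is a marker or a letter of $Q\setminus C$, we set
$$
x_o(p,u)=\sum_B x(A'-o\,|\,B).
$$
Here $B$ runs over the arrangements obtained from $B'$ by shuffling $u$ with
the part lying to the right of $p$ in the word of $B'$ that contains $p$. If
$p\in C$, we set $x_o(p,u)=0$.

Let $o^+$ be the letter or marker following $o$ in $A'$, and let $o^-$ be the
letter preceding it. If $o$ is the first letter of its word, we set
$x_o(o^-,u)=0$.

\begin{prop}\label{prop:system}
An element $x$ of $U_n$ belongs to $I_n$ if and only if, for every test,
\begin{equation}\label{E}
\sum_{o\in C}\ \sum_{u}\big(x_o(o^+,u)-x_o(o^-,u)\big)\,[o;u]=0
\end{equation}
in the free algebra on the $b_c$, $c\in C$. The second sum is over the
orderings of $C\setminus\{o\}$.
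\end{prop}

{\em Proof.} By Lemma \ref{lemma:d}, every monomial of $\pa x$ has the form
$\langle A',\emptyset\,|\,B',c\rangle$, where $(A',B',C)$ is a test and $c$ is
an ordering of $C$. Fix such a monomial. If a term of Lemma \ref{lemma:d}
contributes to it, then the letters of this term are identified with those of
$Q$ in a unique way, namely by their positions in $A'$. The new letter becomes
some $o\in C$, and the absorbed word becomes an ordering $u$ of
$C\setminus\{o\}$.

For given $o$ and $u$, the terms with a plus sign come from the monomials
counted in $x_o(o^+,u)$. They are of type 1) if $o^+$ is a marker, and of type
2) otherwise. The terms with a minus sign come from the monomials counted in
$x_o(o^-,u)$. A neighbour lying in $C$ gives no term, because the letter at
which $a_o$ stops is not absorbed. So the coefficient of our monomial in
$\pa x$ is the coefficient of $b_c$ in the left side of (\ref{E}). We conclude
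by Proposition \ref{prop:basis}.
\hfill\qed\medskip

\section{Reduction to the last strand}\label{sect:red}

Let $n\geq1$. Let $H_k\subset U_n$ be spanned by the monomials of degree $k$
such that $A_1,\ldots,A_{n-1}$ are empty. We define $J_k$ as the space of all
$h\in H_k$ which satisfy (\ref{E}) for the tests such that
$A'_1,\ldots,A'_{n-1}$ are empty.

If $\langle A|B^-\rangle\in U_{n-1}$ and
$\langle\emptyset,\ldots,\emptyset,w\,|\,B^+\rangle\in H_k$ are monomials,
their product is the monomial
\begin{equation}\label{split}
\langle A_1,\ldots,A_{n-1},w\ |\ B^-_1B^+_1,\ldots,B^-_{n-1}B^+_{n-1},B^+_n
\rangle .
\end{equation}
Both factors can be recovered from (\ref{split}). So multiplication identifies
$U_{n-1}\otimes H_k$ with a subspace of $U_n$.

\begin{prop}\label{prop:red}
Let $x\in I_n$ be such that $|A_n|\leq k$ for all its monomials. Let $x_k$ be
the part of $x$ where $|A_n|=k$. Then $x_k$ belongs to $I_{n-1}\otimes J_k$.
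\end{prop}

{\em Proof.} In a monomial of $x_k$, call the letters of $A_n$ {\it high}, and
the other letters {\it low}. We place the marker $*_n$ at the left of $B_n$ and
regard it as high.

1) {\it Let us show that $x_k\in U_{n-1}\otimes H_k$.} We must prove that in
the words of $B$, no low letter lies to the right of a high symbol. Assume the
contrary. Then there is a monomial $\langle A|B\rangle$ of $x_k$ such that one
word of $B$ ends with $puv$, where $p$ is high, $u$ is a nonempty word of low
letters, and $v$ is a word of high letters. Choose these data with $|v|$
minimal.

Write $A_n=p_1\ldots p_k$ and set $p_{k+1}=*_n$. Let $C$ consist of the letters
of $u$ and of a new letter $o$. Let $B'$ be obtained by deleting $u$ from $B$.
For $0\leq g\leq k$, let $A'$ be obtained from $A$ by inserting $o$ in $A_n$
after its first $g$ letters, and consider the test $(A',B',C)$.

If $o'\in C$ is different from $o$, then the last word of $A'-o'$ has length
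$k+1$. So $o'$ does not contribute to (\ref{E}). The coefficient of $[o;u]$ then
gives
$$
x_o(p_1,u)=0\quad(g=0),\qquad x_o(p_{g+1},u)=x_o(p_g,u)\quad(1\leq g\leq k).
$$
The function $x_o$ is the same for all these tests, since $A'-o=A$. Therefore
$x_o(p,u)=0$.

Now $x_o(p,u)$ is a sum over the shuffles of $u$ and $v$. In a shuffle other
than $uv$, the last low letter is followed by fewer than $|v|$ high letters. By
minimality, the corresponding coefficient of $x$ is zero. Hence $x(A|B)=0$, a
contradiction.

2) {\it Let us show that $x_k\in I_{n-1}\otimes H_k$.} Fix a monomial of $H_k$,
given by $w$ and $B^+$, and let $y\in U_{n-1}$ be its coefficient in $x_k$. A
test $(A',B',C)$ on $n-1$ strands gives the test
$$
\big((A',w),\ (B'_1B^+_1,\ldots,B'_{n-1}B^+_{n-1},B^+_n),\ C\big)
$$
on $n$ strands. Its equation involves only coefficients of $x_k$, and the
letters of $C$ are low. By 1), a shuffle contributes only if it leaves $u$ to
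the left of the corresponding word $B^+_i$. So this equation is equation
(\ref{E}) for $y$ and $(A',B',C)$. Therefore $y\in I_{n-1}$.

3) {\it Let us show that $x_k\in U_{n-1}\otimes J_k$.} Fix a monomial
$\langle A|B^-\rangle$ of $U_{n-1}$, and let $h\in H_k$ be its coefficient in
$x_k$. A test $((\emptyset,\ldots,\emptyset,w'),B',C)$ with $|w'|=k+1$ gives the
test
$$
\big((A,w'),\ (B^-_1B'_1,\ldots,B^-_{n-1}B'_{n-1},B'_n),\ C\big).
$$
Its equation again involves only coefficients of $x_k$. All the shuffles take
place to the right of a high symbol, so they do not meet the words $B^-_i$. We
obtain equation (\ref{E}) for $h$ and the original test. Therefore $h\in J_k$.

The intersection of $I_{n-1}\otimes H_k$ and $U_{n-1}\otimes J_k$ is
$I_{n-1}\otimes J_k$.
\hfill\qed\medskip

\section{The spaces $J_k$}\label{sect:J}

The goal of this Section is

\begin{prop}\label{prop:J}
We have $\dim J_k\leq(n-1)^k$.
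\end{prop}

Since only the last word of $A$ or $A'$ can now be nonempty, we denote this
word itself by $A$ or $A'$.

\subsection{Elimination of the coactions on the last strand}

If $h\in H_k$, let $h^\circ$ be the part of $h$ where $B_n$ is empty.

\begin{lemma}\label{lemma:circ}
The map $h\mapsto h^\circ$ is injective on $J_k$.
\end{lemma}

{\em Proof.} Let $h\in J_k$ be such that $h^\circ=0$, and consider a monomial
$\langle A|B\rangle$ where $u=B_n$ is nonempty. Let $C$ consist of the letters
of $u$ and of a new letter $o$. Set $A'=Ao$ and
$B'=(B_1,\ldots,B_{n-1},\emptyset)$.

If $p$ is a letter outside $C$, then it lies in one of $B_1,\ldots,B_{n-1}$. So
all the sums $h_{o'}(p,u')$ are sums of coefficients of $h^\circ$, and they
vanish. The only letter followed by the marker is $o$. Hence (\ref{E}) reads
$\sum_{u'}h_o(*_n,u')[o;u']=0$. In particular, $h(A|B)=h_o(*_n,u)=0$.
\hfill\qed\medskip

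\subsection{The inner equations}

For $m\geq0$, let $M^m_k$ be the space of the functions
$f(A|B_1,\ldots,B_m)$ which are invariant under renaming of the letters. Here
$A$ is a word in $k$ distinct letters, and $B$ is an $m$-arrangement of these
letters.

An {\it inner test} is a triple $(A',B',C)$, where $A'$ is a word in $k+1$
distinct letters, $C$ is a set of at least two of these letters {\it which does
not contain the last letter of $A'$}, and $B'$ is an $m$-arrangement of the
remaining letters. For an inner test, equation (\ref{E}) involves no marker, so
it makes sense for $f\in M_k^m$. Let $N_k^m\subset M_k^m$ be the space of
solutions of these equations.

If $h\in J_k$, we may view $h^\circ$ as an element of $M_k^{n-1}$. The equations
of the tests where $B'_n$ is empty and the last letter of $A'$ is not in $C$
involve only $h^\circ$. They show that
\begin{equation}\label{inner}
h^\circ\in N_k^{n-1}.
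\end{equation}

We define the {\it symmetrization} $\bar f$ of $f\in M_k^m$ as the following
function on the maps $\chi:\{1,\ldots,k\}\to\{1,\ldots,m\}$:
$$
\bar f(\chi)=\sum_B f(12\ldots k\,|\,B),
$$
where each $B_i$ runs over the orderings of $\chi^{-1}(i)$. We set
$$
Z_k^m=\{f\in N_k^m\ |\ \bar f=0\}.
$$

We will use two operations on these spaces. For $1\leq i\leq m$, define
$\Delta_i:M_k^m\to M_k^{m+1}$ by
$$
(\Delta_if)(A|B_1,\ldots,B_{m+1})=\sum_v
f(A|B_1,\ldots,B_{i-1},v,B_{i+2},\ldots,B_{m+1}),
$$
where $v$ runs over the shuffles of $B_i$ and $B_{i+1}$.

Say that $f$ is {\it full} if it vanishes whenever one of the $B_i$ is empty.
For $S\subset\{1,\ldots,m\}$, define the full function $f^S\in M_k^{|S|}$ as
follows. Its value on a family $(B_i)_{i\in S}$ of nonempty words is the value
of $f$ on this family, completed by empty words for $i\notin S$.

\begin{lemma}\label{lemma:ops}
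If $f\in Z_k^m$, then $\Delta_if\in Z_k^{m+1}$ and $f^S\in Z_k^{|S|}$.
\end{lemma}

{\em Proof.} Each value of the symmetrization of $\Delta_if$ or of $f^S$ is
zero or a value of $\bar f$. It remains to check the equations.

In the equation of an inner test $(A',B',C)$, the word $u$ is only shuffled into
nonempty words of $B'$. So all the arrangements $B$ which occur have the same
empty words as $B'$. This proves the statement on $f^S$.

Let now $(A',B',C)$ be an inner test with $m+1$ words. For each shuffle $v$ of
$B'_i$ and $B'_{i+1}$, we get an inner test with $m$ words by replacing these
two words by $v$. We claim that $(\Delta_if)_o(p,u)$ is the sum of the numbers
$f_o(p,u)$ attached to these tests. This is clear if $p$ lies neither in $B'_i$
nor in $B'_{i+1}$. Otherwise, both sides are sums over the same set of $i$th
words, namely the orderings of the letters of $B'_i$, $B'_{i+1}$ and $u$ which
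contain $B'_i$, $B'_{i+1}$ and $pu$ as subwords. Therefore the equation for
$\Delta_if$ is a sum of equations for $f$.
\hfill\qed\medskip

\subsection{Vanishing of $Z_k^m$}

\begin{prop}\label{prop:Z}
We have $Z_k^m=0$ for all $k$ and $m$.
\end{prop}

{\em Proof.} This is clear for $k=0$. Fix $k\geq1$, and assume that some $Z_k^m$
is nonzero. By Lemma \ref{lemma:ops}, some $Z_k^m$ contains a nonzero full
function $f$. This forces $m\leq k$, and we choose $f$ with $m$ maximal. By
Lemma \ref{lemma:ops} again, each $\Delta_if$ vanishes on the arrangements
without empty words. In other words,
\begin{equation}\label{shuffle}
\sum_{v\ \text{shuffle of}\ v',v''}f(A|B_1,\ldots,v,\ldots,B_m)=0
\qquad\text{if $v'$ and $v''$ are nonempty}.
\end{equation}
(This is Ree's criterion for Lie polynomials, see \cite{Re}.)

Let $\ell$ be the largest length of a word $B_j$ in the support of $f$. If
$\ell=1$, then each nonzero value of $f$ is a value of $\bar f$, which is
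impossible. So $\ell\geq2$.

Consider the triples $(A,B,j)$ such that $f(A|B)\neq0$ and $|B_j|=\ell$. The
{\it reach} of such a triple is the largest position in $A$ occupied by a letter
of $B_j$. Choose a triple whose reach $e$ is minimal, and let $p$ be the $e$th
letter of $A$.

Define a test as follows. The word $A'$ is obtained from $A$ by inserting a new
letter $o$ just before $p$. The set $C$ consists of $o$ and of the letters of
$B_j$ other than $p$. The arrangement $B'$ is obtained from $B$ by replacing
$B_j$ by the one-letter word $p$. Then $|C|=\ell$. In $A'$, the letter $o$ has
position $e$, the letter $p$ has position $e+1$, and the other letters of $C$
have positions $<e$. In particular, the test is inner.

Let us examine a sum $f_{o'}(p',u)$ occurring in (\ref{E}). Here $o'\in C$, the
letter $p'\notin C$ is a neighbour of $o'$ in $A'$, and $|u|=\ell-1$. If the word
of $B'$ containing $p'$ has length $\geq2$, then shuffling $u$ into it gives
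words of length $>\ell$, and the sum vanishes. Otherwise the sum has a single
term. This is a value of $f$ at $A'-o'$ and at an arrangement containing the
word $p'u$, of length $\ell$.

Assume that $(o',p')\neq(o,p)$. We claim that all the letters of $p'u$ have
positions $<e$ in $A'-o'$. If $o'=o$, then $p'$ precedes $o$, and the claim is
clear. If $o'\neq o$, then $p'$ has position $<e$ in $A'$, because it is adjacent
to $o'$ and different from $o$. The last letter of $C$ is $o$, and it has
position $e-1$ once $o'$ is deleted. This proves the claim. By minimality of $e$,
we get $f_{o'}(p',u)=0$.

So (\ref{E}) reduces to $\sum_uf_o(p,u)[o;u]=0$. For each ordering $v$ of the
letters of $B_j$, set $\varphi(v)=f(A|B_1,\ldots,v,\ldots,B_m)$, with $v$ in the
$j$th place. We have shown that $\varphi$ vanishes on the words which begin with
$p$.

Let us deduce that $\varphi=0$, by induction on the position of $p$. If $v'$ is
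nonempty, then $v'pv''$ is a shuffle of $v'$ and $pv''$, and $p$ occurs earlier
in all the other shuffles of these two words. By (\ref{shuffle}) and the
induction hypothesis, $\varphi(v'pv'')=0$.

In particular $f(A|B)=\varphi(B_j)=0$, a contradiction.
\hfill\qed\medskip

{\em Proof of Proposition \ref{prop:J}.} By Lemma \ref{lemma:circ}, relation
(\ref{inner}) and Proposition \ref{prop:Z}, the linear map
$h\mapsto\overline{h^\circ}$ is injective on $J_k$. Its target is the space of
functions on a set with $(n-1)^k$ elements.
\hfill\qed\medskip

\begin{remark}
The leading term of a word in the $t^{in}$ is not the same word in the
$r^{ni}$. For example, let $n=2$ and let $h$ be the part of $(t^{12})^3$ where
$|A_2|=3$. Rule (\ref{rule}) shows that $h^\circ(123|B_1)$ takes the values
$2,-1,-1,1,0,0$ for $B_1=123,132,213,231,312,321$. Their sum is $1$. This is why
we work with symmetrizations rather than with single coefficients.
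\end{remark}

\section{Proof of Theorem \ref{thm:main} and consequences}\label{sect:end}

\subsection{Proof of Theorem \ref{thm:main}}

The operators $t^{ij}$ are morphisms of Drinfeld--Yetter modules, so iv) implies
i). Clearly i) implies ii). The element $R$ is the coaction on $V_{n+1}$,
followed by the diagonal action on $V_1\otimes\cdots\otimes V_n$. So ii) implies
iii). In particular, $\mu_n(T_n)\subset I_n$.

Let $I_n[N]$ be the part of $I_n$ of degree $N$, and filter it by the length of
$A_n$. By Proposition \ref{prop:red}, the map $x\mapsto x_k$ embeds the $k$th
quotient of this filtration in $I_{n-1}[N-k]\otimes J_k$. Proposition
\ref{prop:J} then gives
$$
\dim I_n[N]\leq\sum_{k=0}^N(n-1)^k\dim I_{n-1}[N-k].
$$
Comparing with (\ref{rec}), we obtain $\dim I_n[N]\leq d_n(N)$ by induction on
$n$. By Proposition \ref{prop:indep}, $\mu_n$ is injective and its image has
dimension $d_n(N)$ in degree $N$. Therefore $I_n=\mu_n(T_n)$, so iii) implies
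iv). The formula for the Hilbert series follows from (\ref{rec}).
\hfill\qed\medskip

\subsection{The integral form}

Let $U_n^{\ZZ}$ be the $\ZZ$-span of the monomials. It is a subring of $U_n$,
because (\ref{rule}) has integer coefficients.

\begin{cor}
The images of the combed words form a $\ZZ$-basis of $I_n\cap U_n^{\ZZ}$.
\end{cor}

{\em Proof.} These images lie in $U_n^{\ZZ}$. By Theorem \ref{thm:main}, in each
degree they are a basis of a subgroup of finite index in $I_n\cap U_n^{\ZZ}$.
Suppose that a prime $q$ divides this index. Then some integral combination of
combed words, with coefficients not all divisible by $q$, has its image in
$qU_n^{\ZZ}$. The Lie algebra $\D_s$ and the element $r$ are defined over $\ZZ$.
So this combination vanishes in $U(\D_s)^{\otimes n}$ over $\ZZ/q\ZZ$, for all
$s$. This contradicts Proposition \ref{prop:indep}.
\hfill\qed\medskip

\subsection{Universal braided deformations}

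Let $\wh U_n$ and $\wh T_n$ be the degree completions of $U_n$ and $T_n$. By a
{\it universal braided deformation} of the category of Drinfeld--Yetter modules,
we mean a pair $({\mathcal R},\Phi)\in\wh U_2\times\wh U_3$ with constant terms
$1$, which satisfies the pentagon and hexagon equations of \cite{Dr}, and whose
homogeneous components commute with the diagonal action and coaction. The last
condition expresses that the commutativity and associativity constraints are
morphisms of the category.

\begin{cor}
The maps $\mu_2$ and $\mu_3$ define a bijection from the set of solutions of the
pentagon and hexagon equations in $\wh T_2\times\wh T_3$, with constant terms
$1$, to the set of universal braided deformations.
\end{cor}

{\em Proof.} By Theorem \ref{thm:main}, applied in each degree, ${\mathcal R}$
and $\Phi$ have unique preimages in $\wh T_2$ and $\wh T_3$. The morphisms
$\mu_n$ commute with the permutation, insertion and doubling of strands, as one
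checks on the generators $t_{ij}$. Since $\mu_3$ and $\mu_4$ are injective, the
hexagon and pentagon equations hold for the preimages if and only if they hold
for $({\mathcal R},\Phi)$.
\hfill\qed\medskip

\begin{thebibliography}{BDV}

\bibitem[AT]{AT} A.~Alekseev, C.~Torossian, {\it The Kashiwara--Vergne
conjecture and Drinfeld's associators}, Ann.\ of Math.\ 175 (2012), 415--463.

\bibitem[ATL]{ATL} A.~Appel, V.~Toledano Laredo, {\it Uniqueness of Coxeter
structures on Kac--Moody algebras}, Adv.\ Math.\ 347 (2019), 1--104;
arXiv:1508.01945.

\bibitem[BN]{BN} D.~Bar-Natan, {\it Vassiliev and quantum invariants of braids},
in: The interface of knots and physics, Proc.\ Sympos.\ Appl.\ Math.\ 51,
Amer.\ Math.\ Soc., 1996, 129--144.

\bibitem[BDV]{BDV} D.~Bar-Natan, Z.~Dancso, R.~van der Veen, {\it Over then
under tangles}, J.\ Knot Theory Ramifications 32 (2023).

\bibitem[Dr]{Dr} V.~Drinfeld, {\it On quasitriangular quasi-Hopf algebras and a
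group closely connected with $\operatorname{Gal}(\overline{\mathbb Q}/{\mathbb
Q})$}, Leningrad Math.\ J.\ 2 (1991), 829--860.

\bibitem[E1]{E1} B.~Enriquez, {\it Quantization of Lie bialgebras and shuffle
algebras of Lie algebras}, Selecta Math.\ 7 (2001), 321--407;
arXiv:math/0008128.

\bibitem[E2]{E2} B.~Enriquez, {\it On some universal algebras associated to the
category of Lie bialgebras}, Adv.\ Math.\ 164 (2001), 1--23.

\bibitem[E3]{E3} B.~Enriquez, {\it A cohomological construction of quantization
functors of Lie bialgebras}, Adv.\ Math.\ 197 (2005), 430--479;
arXiv:math/0212325.

\bibitem[EK]{EK} P.~Etingof, D.~Kazhdan, {\it Quantization of Lie bialgebras, I,
II}, Selecta Math.\ 2 (1996), 1--41, and 4 (1998), 213--231.

\bibitem[Re]{Re} C.~Reutenauer, {\it Free Lie algebras}, Oxford University
Press, 1993.

\bibitem[Ri]{Ri} A.~Rivezzi, {\it On the universal Drinfeld--Yetter algebra},
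arXiv:2404.16786.

\bibitem[SW]{SW} P.~\v{S}evera, T.~Willwacher, {\it Equivalence of formalities
of the little discs operad}, Duke Math.\ J.\ 160 (2011), 175--206.

\bibitem[Wi]{Wi} T.~Willwacher, {\it The oriented graph complexes}, Comm.\
Math.\ Phys.\ 334 (2015), 1649--1666.

\end{thebibliography}

\end{document}
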